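\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\din{d_{\mathrm{in}}}
\def\dout{d_{\mathrm{out}}}
\def\Nin{\mathcal{N}_{\mathrm{in}}}
\def\Nout{\mathcal{N}_{\mathrm{out}}}
\def\Vlow{V_{\mathrm{low}}}
\def\E{\mathrm{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\OPT}{OPT}
\def\BiPR{\textup{\texttt{BiPR}}\xspace}
\def\Capped{\textup{\texttt{CappedBiPR}}\xspace}
\def\push{\textup{\texttt{pushback}}\xspace}
\def\Est{\textup{\texttt{Estimate}}}

\title{Tight Instance-Optimality Ratios for PageRank Estimation}
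\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close to instance-optimal an algorithm can be when it estimates the PageRank of one vertex in a directed graph within a constant factor. Consider the graphs of order $n$ in which at most $h$ vertices have in- or out-degree above $(1-\eps)n$. Thorup and Wang showed that on each of them, an adaptive bidirectional algorithm is within a factor $O((h+1)^2\eps^{-1}\log^{5/2}n)$ of the best correct algorithm. We prove that the best possible factor in the number of queries is
\[
\Theta\bigl(\min\{n,\,(h+1)/\eps\}\bigr)
\]
for all $h$ and all $\eps\le 1/2$. One variant of the bidirectional algorithm attains it without knowing $h$ or $\eps$, and its running time loses only a further factor $O(\log\log n)$.

In particular, its query complexity is instance-optimal within a \emph{constant} factor on all graphs with $O(n)$ edges and on all graphs whose degrees are at most $0.99n$. The same holds on all multigraphs. For graphs with $m$ edges, the best possible factor is $\Theta(m/n)$. Thus no algorithm is instance-optimal on all simple graphs, and this remains so if its competitors know the input only up to isomorphism.
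\end{abstract}

\section{Introduction}\label{sec:intro}

PageRank~\cite{PBMW98} measures the centrality of a vertex by means of random walks. Fix a constant $\alpha\in(0,1)$. At every step, an \emph{$\alpha$-discounted walk} in a directed graph $G=(V,E)$ stops with probability $\alpha$, and otherwise follows a uniformly random out-edge. Let $\pi(v,t)$ be the probability that such a walk from $v$ stops at $t$. With $n=|V|$, the PageRank of $t$ is
\[
\pi(t)=\frac1n\sum_{v\in V}\pi(v,t).
\]
Graphs may have loops, and every vertex has at least one out-edge. Until Section~\ref{sec:multi}, there are no parallel edges.

\paragraph{Problem formulation.}
We are given $n$, a target $t$, and query access to the adjacency lists of $G$. Fix any constant $c>1$. An algorithm is \emph{good} if on every input $(G,t)$, its output lies in $[\pi(t)/c,\,c\,\pi(t)]$ with probability at least $2/3$. Hidden constants depend only on $\alpha$ and $c$, and $n$ is assumed to be sufficiently large.

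\paragraph{The bidirectional algorithm.}
The algorithm \BiPR of Lofgren, Banerjee and Goel~\cite{LBG16} propagates probability mass backward from $t$, using the push operation of Andersen et al.~\cite{ABC08}, and samples walks forward from random vertices. Following the sublinear bounds of Bressan, Peserico and Pretto~\cite{BPP23}, Wang, Wei, Wen and Yang~\cite{WWWY24} proved that \BiPR achieves the optimal worst-case complexity $\Theta(n^{1/2}m^{1/4})$ on graphs with $m$ edges.

\subsection{Instance-Optimality}

Instance-optimality~\cite{FLN03} compares algorithms on each input separately. Let $\OPT(G,t)$ be the infimum, over all good algorithms, of the expected number of queries made on $(G,t)$. The competitors may be \emph{instance-smart}, that is, tailored to $(G,t)$, but they must be good on all inputs. The \emph{ratio} of a good algorithm on a class of graphs is the supremum, over graphs $G$ in the class and targets $t$, of its expected number of queries divided by $\OPT(G,t)$.

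Let $\cG(h,\eps)$ be the class of $n$-vertex graphs in which at most $h$ vertices have in- or out-degree above $(1-\eps)n$. Thorup and Wang~\cite{TW25} introduced the quantities
\begin{equation}\label{eq:Tstar}
V_r=\{v:\pi(v,t)\ge r\},\qquad T_r=\sum_{v\in V_r}(1+\din(v)),\qquad T^*=\max_{r\in[0,1]}\min\{T_r,\ r/\pi(t)\}.
\end{equation}
They showed that an adaptive version of \BiPR takes expected time $O(T^*\log n)$, and that
\[
\OPT(G,t)=\Omega\Bigl(\frac{\eps\,T^*}{(h+1)^2\log^{3/2}n}\Bigr)\qquad\text{for }G\in\cG(h,\eps).
\]
This gives a polylogarithmic ratio when $h$ and $1/\eps$ are polylogarithmic. They also showed that their algorithm is far from optimal on nearly complete graphs, where an additional test repairs it. These results leave three questions. Are the logarithms needed? What is the right dependence on $h$ and $\eps$? Could some other algorithm be instance-optimal on all graphs?

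\subsection{Our Contribution: The Optimal Ratio}

We answer the three questions for query complexity. Our algorithm, \Capped, is an adaptive \BiPR that stores the lists it reads and pushes each vertex only $O(\log\log n)$ times.

\begin{theorem}\label{thm:main}
Let $0\le h\le n$ be an integer and let $0<\eps\le 1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \Capped is good. On every input, it makes $O(T^*)$ queries and takes $O(T^*\log\log n)$ time in expectation.
\item For every $G\in\cG(h,\eps)$ and every $t$, we have $\OPT(G,t)=\Omega(1+\eps T^*/(h+1))$. Hence the ratio of \Capped on $\cG(h,\eps)$ is $O(\min\{n,(h+1)/\eps\})$.
\item Every good algorithm has ratio $\Omega(\min\{n,(h+1)/\eps\})$ on $\cG(h,\eps)$.
\end{enumerate}
\end{theorem}

\paragraph{Constant-factor instance-optimality.}
When $h$ and $1/\eps$ are bounded, (a) and (b) give $\OPT(G,t)=\Theta(T^*)$. The ratio drops from $O(\log^{5/2}n)$ to $O(1)$ in queries, and to $O(\log\log n)$ in time. The same bounds hold on all multigraphs (Theorem~\ref{thm:multi}).

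\paragraph{No algorithm does better.}
By (c), a polylogarithmic ratio on $\cG(h,\eps)$ is possible only for the polylogarithmic $h$ and $1/\eps$ covered by~\cite{TW25}. On the class of all graphs, every good algorithm has ratio $\Omega(n)$, which plain Monte Carlo sampling already achieves. We also obtain the answer for every density.

\begin{corollary}\label{cor:edges}
For $n\le m\le n^2$, the best ratio of a good algorithm on the graphs with at most $m$ edges is $\Theta(m/n)$, and \Capped attains it.
\end{corollary}

The impossibility does not depend on competitors knowing the vertex labels. Theorem~\ref{thm:unlabeled} gives a gap of $\Omega(n/\log n)$ against a competitor that is fast under every labeling and every ordering of the lists.

\paragraph{What is not settled.}
We do not know whether the factor $\log\log n$ can be removed from the running time. Also, (b) holds even if the lists of \emph{non}-neighbors can be queried, but we prove (c) only without this additional query.

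\subsection{Other Related Work}

Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY26b} study the single-pair problem of estimating $\pi(s,t)$. They obtain instance-optimality up to polylogarithmic factors when $n$ is unknown or the graph is sparse, and they rule it out for denser graphs when $n$ is known. That negative result does not by itself apply to $\pi(t)$, which is a special case of their problem. They also introduce \emph{vertex freezing}, which limits each vertex to $O(\log n)$ pushes. Our cap is a rule of the same kind, with an exponentially smaller limit.

For shortest paths, Haeupler et al.~\cite{HHRTT25} proved that bidirectional Dijkstra is instance-optimal on positively weighted multigraphs. Bertram et al.~\cite{BJTWY26a} determined its ratio on simple graphs, which is $\Theta(\lceil m/n\rceil)$ in the directed case. Competitors that know the input only up to symmetry are studied there under the name \emph{order-oblivious}, and in~\cite{GKN20} as \emph{unlabeled certificates}.

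\subsection{Techniques}

\paragraph{The lower bound on $\OPT$.}
We follow the plan of~\cite{TW25}: take a set $W$ of rarely visited vertices, and funnel its mass into $V_r$ through a rarely visited vertex or edge. There are two obstacles to a tight bound.

First, every vertex may be forced to point to $h$ vertices of very high in-degree. A funnel with two steps then loses a factor $h^2$. We recover one factor $h$ by using up to $h+1$ edges at once. This requires showing that many edges can be cut simultaneously while their heads remain useful (Lemma~\ref{lem:cut}).

Second, the old out-edges of $W$ must be removed without visibly changing any degrees. In~\cite{TW25} this uses a union bound over all vertices, which needs $W$ to have at least logarithmic size. We use edge switches to clear one vertex at a time, with no logarithmic loss (Lemma~\ref{lem:clear}).

\paragraph{The algorithm.}
Storing the explored lists, as in the subgraph estimators of~\cite{BPP23}, makes repeated pushes free in queries. To save time as well, we show that after $K$ pushes of $v$, the residue at $v$ is forever at most $2^{-\Omega(K)}\pi(v,t)$. Ignoring all these residues causes a relative error of only $2^{-\Omega(K)}\log n$.

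\paragraph{The lower bound on the ratio.}
A vertex of in-degree $n-O(1)$ is an out-neighbor of all but $O(1)$ vertices. A competitor that knows these exceptions can inspect them, and then deduce a lower bound on \emph{all} other out-degrees from a few in-degree queries. An algorithm that does not know the exceptions has to search for them, since they can change $\pi(t)$ by a large factor.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Query model.}
We use the adjacency-list model of~\cite{TW25}. The vertices are $1,\dots,n$. The \emph{standard queries} return the in- or out-degree of a vertex, or the $i$-th entry of its in- or out-list. The order of each list is an arbitrary part of the input. Our algorithms use only standard queries and uniformly random vertices. Running times are measured on a RAM with unit-cost arithmetic, including $\lfloor\log x\rfloor$. We write $\log$ for the binary logarithm.

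\paragraph{Additional queries.}
An \emph{adjacency query} asks whether $(u,v)\in E$. A \emph{non-neighbor query} returns the $i$-th entry of the arbitrarily ordered list of non-in-neighbors, or of non-out-neighbors, of a vertex. Section~\ref{sec:lower} allows both kinds, and Section~\ref{sec:smart} allows adjacency queries.

\paragraph{Notations.}
We write $\Nin(v)$ and $\Nout(v)$ for the neighborhoods of $v$, and $f(v)=\pi(v,t)$. A subscript indicates the graph when necessary. Functions on vertices or pairs are extended to sets by summation. We will use the identity
\begin{equation}\label{eq:rec}
\pi(v)=\frac\alpha n+(1-\alpha)\sum_{u\in\Nin(v)}\frac{\pi(u)}{\dout(u)}
\end{equation}
and the bound $\pi(v,v)\ge\alpha$. Since $\pi(t)\ge\alpha/n$, we have $T^*\le n/\alpha$. Taking $r=\max_v f(v)$ in~\eqref{eq:Tstar} gives $T^*\ge1$. Two PageRank values are \emph{separated} if they differ by a factor greater than $c^2$. No output is correct for both of two separated values.

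\paragraph{Paper organization.}
Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:smart} prove parts (b), (a) and (c) of Theorem~\ref{thm:main}, respectively. Section~\ref{sec:multi} treats multigraphs.

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $G\in\cG(h,\eps)$, where $h\ge0$ and $0<\eps\le1$. For every target $t$, every good algorithm makes $\Omega(1+\eps T^*/(h+1))$ queries on $(G,t)$ in expectation.
\end{theorem}

Throughout this section, fix $G$, $t$ and a good algorithm $A$ that makes $q$ queries on $(G,t)$ in expectation. Let $H$ be the set of vertices with in- or out-degree above $(1-\eps)n$. Fix a maximizer $r$ in~\eqref{eq:Tstar}, so that
\[
T_r\ge T^*\qquad\text{and}\qquad r\ge T^*\pi(t).
\]

\subsection{A Lemma on Cutting Edges}

Let $\Vlow=\{v:f(v)<\alpha r/4\}$. For an edge set $F$, let $g_F(v)$ be the probability that a discounted walk from $v$ in $G$ stops at $t$, visits no vertex of $\Vlow$, and uses no edge of $F$.

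Suppose that in a graph $G'$, each vertex outside $\Vlow$ keeps its out-degree and all of its out-edges not in $F$. Every walk counted by $g_F$ then has the same probability in $G'$, so
\begin{equation}\label{eq:survive}
\pi_{G'}(v,t)\ge g_F(v)\qquad\text{for all }v.
\end{equation}
By the Markov property at the first visit to $\Vlow$, the walks that visit $\Vlow$ contribute at most $\alpha r/4$ to $f(v)$. In particular, $g_\emptyset(y)\ge r/2$ for $y\in V_r$.

\begin{lemma}\label{lem:cut}
Let $F_0$ be a set of edges $e=(u_e,y_e)$ with $y_e\in V_r$. There is $F\subseteq F_0$ such that
\[
\sum_{e\in F}g_F(y_e)\ge\alpha^3r|F_0|/8.
\]
\end{lemma}

\begin{proof}
Put each $e\in F_0$ in $F$ independently with probability $p_e=\alpha^2r/(4f(y_e))\le1$. Fix $e$, write $y=y_e$, and condition on $e\in F$.

A discounted walk from $y$ visits $y$ at most $1/\alpha$ times in expectation. Decomposing at the last such visit shows that with probability at least $\alpha f(y)$, the walk stops at $t$ without ever returning to $y$. These walks do not use $e$. Those among them that visit $\Vlow$ have probability at most $\alpha r/4$.

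For $e'\ne e$, let $n_{e'}$ be the expected number of times a walk from $y$ uses $e'$. Then $\sum_{e'}n_{e'}\le1/\alpha$, and the probability of using $e'$ and stopping at $t$ is at most $n_{e'}f(y_{e'})$. The expected loss due to the other edges of $F$ is therefore at most
\[
\sum_{e'\in F_0\setminus\{e\}}p_{e'}\,n_{e'}f(y_{e'})\le\alpha r/4.
\]
Hence $\E[g_F(y)\mid e\in F]\ge\alpha f(y)-\alpha r/2\ge\alpha f(y)/2$. Multiplying by $p_e$ and summing over $e$ gives $\E\sum_{e\in F}g_F(y_e)\ge\alpha^3r|F_0|/8$.
\end{proof}

\subsection{Measuring the Cost of a Modification}

A query \emph{visits} the vertices that are among its arguments or are its answer. An adjacency, neighbor or non-neighbor query also visits the ordered pair that it reveals to be an edge or a non-edge. Let $\wt(v)$ and $\wt(u,v)$ be the expected numbers of queries of $A$ on $(G,t)$ that visit $v$ and $(u,v)$. Then
\begin{equation}\label{eq:weights}
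\sum_v\wt(v)\le2q,\qquad\sum_{u,v}\wt(u,v)\le q.
\end{equation}
These weights always refer to the original input.

A modification of a graph on $V$ has \emph{cost at most $\delta$} if there are a vertex set $Z$ and a set $\Phi$ of ordered pairs such that:
\begin{itemize}
\item $\wt(Z)+\wt(\Phi)\le\delta$;
\item every vertex outside $Z$ keeps its in-degree and its out-degree;
\item every pair whose adjacency changes lies in $\Phi$ or has an end in $Z$.
\end{itemize}
Costs add when modifications are composed, since we can take the unions of the sets. Intermediate graphs may have vertices without out-edges.

\begin{lemma}\label{lem:indist}
If a valid graph $G^+$ arises from $G$ by a modification of cost less than $1/3$, then $\pi_G(t)$ and $\pi_{G^+}(t)$ are not separated. Moreover, $q\ge1/3$.
\end{lemma}

\begin{proof}
For $v\notin Z$, each of the four lists of $v$ keeps its length. Leave the surviving entries in place, and put the new entries in the vacated positions. A query that visits nothing in $Z$ or $\Phi$ on $G$ then has the same answer on $G^+$. Run $A$ with the same random seed on both graphs. With probability more than $2/3$ the outputs agree, and with probability at least $1/3$ both are correct. So some output is correct for both graphs.

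For the second claim, there are inputs with $\pi(t)=\alpha/n$ and inputs with $\pi(t)\ge1-\alpha$. For large $n$, one of these values is separated from $\pi_G(t)$. If $q<1/3$, then $A$ makes no query with probability more than $2/3$, and the same argument gives a contradiction.
\end{proof}

\subsection{Clearing the Out-List of a Vertex}

The second step of the next proof uses the classical switch of two edges~\cite{Rys57}.

\begin{lemma}\label{lem:clear}
Consider any graph on $V$, sets $R,J\subseteq V$ with $J\ne\emptyset$, and a number $z\ge8$. Suppose that every vertex of $J$ has at least $z$ non-in-neighbors in $R$. Then there is a modification of cost at most $83q/z$ that changes only out-edges of $R$, preserves all in-degrees, and leaves some $w\in R$ with $\wt(w)\le8q/z$ without an out-neighbor in $J$.
\end{lemma}

\begin{proof}
Write $N_J(u)=\Nout(u)\cap J$ in the current graph. Call $u\in R$ \emph{light} if $\wt(u)\le8q/z$. By~\eqref{eq:weights}, at most $z/4$ vertices of $R$ are not light. Let $w,w'$ be two light vertices with the smallest values of $|N_J|$, and let $D$ be the larger of their two values. We may assume $D>0$. Let $R'$ be the set of the other light vertices.

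We will change only out-edges of light vertices, preserve all in-degrees, and never decrease $|N_J(u)|$ for $u\in R'$. Thus at all times:
\begin{itemize}
\item every $u\in R'$ has $|N_J(u)|\ge D$;
\item every $v\in J$ has at least $3z/4-2\ge z/2$ non-in-neighbors in $R'$.
\end{itemize}

\paragraph{Step 1: shorten both lists.}
Form $S\subseteq R'$ by taking each vertex independently with probability $8/z$. Then $\E\wt(S)\le16q/z$. A given $v\in N_J(w)$ has no non-in-neighbor in $S$ with probability at most $e^{-4}<1/16$. By Markov's inequality, we can fix $S$ so that $\wt(S)\le32q/z$ and this happens for at most $D/4$ vertices $v$. For each other $v\in N_J(w)$, replace $(w,v)$ by $(u,v)$, where $u\in S$ is a non-in-neighbor of $v$.

Then do the same for $w'$, with a new set $S'$. Now $|N_J(w)|,|N_J(w')|\le D/4$. We put $w$, $w'$, $S$ and $S'$ in $Z$, at a cost of at most $80q/z$.

\paragraph{Step 2: empty the list of $w$.}
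Process the remaining vertices $v\in N_J(w)$ one by one. Choose $u$ uniformly among the non-in-neighbors of $v$ in $R'$, and then $v'$ uniformly in $N_J(u)\setminus N_J(w')$. Replace
\[
(w,v),\ (u,v')\qquad\text{by}\qquad(u,v),\ (w',v').
\]
Each switch adds one vertex to $N_J(w')$, so $|N_J(w')|\le D/2$ throughout. Hence there are always at least $D/2$ choices for $v'$. A switch preserves all in-degrees, the out-degree of $u$, and $|N_J(u)|$. It therefore suffices to put $(u,v)$ and $(u,v')$ in $\Phi$. Given the earlier choices, their expected weight is at most
\[
\frac2z\sum_{x\in V}\wt(x,v)+\frac2z\cdot\frac2D\cdot q.
\]
Summing over the at most $D/4$ distinct vertices $v$ gives at most $3q/z$. Some outcome is no more expensive than this.
\end{proof}

\subsection{Constructing $G^+$ and Proving Theorem~\ref{thm:lower}}\label{sec:Gplus}

Put
\[
\ell=h+1,\qquad C=\frac{64c^2}{\alpha^3(1-\alpha)^2},\qquad k=\lceil C\ell n/T^*\rceil,
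\]
and let $\gamma>0$ be sufficiently small in terms of $C$ and $\alpha$. We already know that $q\ge1/3$. Assume for a contradiction that $q<\gamma\eps T^*/\ell$. Then $\ell/(3\gamma\eps)<T^*\le n/\alpha$, and consequently
\begin{equation}\label{eq:params}
2\ell\le k\le\frac{2C\ell n}{T^*}\le\frac{\eps n}8,\qquad
\frac{kq}{\eps n}\le2C\gamma,\qquad
|V\setminus\Vlow|\le\frac{4n\pi(t)}{\alpha r}\le\frac{4n}{\alpha T^*}\le\frac{\eps n}4.
\end{equation}

\paragraph{Choosing an entrance to $V_r$.}
In \emph{Case 1}, some $y\in V_r$ has $\wt(y)\le1/10$. We fix such a $y$ and set $F=\emptyset$.

In \emph{Case 2}, there is no such vertex, so $|V_r|\le20q$. The number of edges with head in $V_r$ and tail outside $H$ is then at least
\[
\sum_{v\in V_r}(\din(v)-h)=T_r-\ell|V_r|\ge T^*-20\ell q\ge T^*/2\ge\ell.
\]
Let $F_0$ consist of the $\ell$ lightest of these edges, so that $\wt(F_0)\le2\ell q/T^*\le2\gamma$. Lemma~\ref{lem:cut} gives $F\subseteq F_0$ with
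\begin{equation}\label{eq:Fgood}
\sum_{e\in F}g_F(y_e)\ge\alpha^3r\ell/8.
\end{equation}

\paragraph{The graph $G^-$.}
Let $R$ be $\Vlow$ with the tails of $F$ removed, let $J=V\setminus H$, and let $z=\eps n/2\ge8$. Apply Lemma~\ref{lem:clear} $k$ times, each time removing the cleared vertex from $R$.

The hypothesis of the lemma holds every time. Indeed, each $v\in J$ starts with at least $\eps n$ non-in-neighbors, and an application does not change how many of them lie in $R$. By~\eqref{eq:params}, at most $\eps n/4+\ell+k\le\eps n/2$ vertices are ever outside $R$.

We obtain a graph $G^-$ and a set $W\subseteq\Vlow$ of $k$ vertices all of whose out-neighbors lie in $H$. By~\eqref{eq:params}, both the cost of this modification and $\wt(W)$ are $O(C\gamma)$. From now on, $W\subseteq Z$.

\paragraph{The graph $G^+$.}
In Case 1, put $y$ in $Z$ and add all missing edges from $W$ to $y$.

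In Case 2, choose distinct vertices $x_e\in W$ for $e\in F$. Also choose distinct vertices $z_e$ such that $(u_e,z_e)$ is a non-edge and $\wt(z_e)\le4q/(\eps n)$. This is possible because $u_e\notin H$ has at least $\eps n$ non-out-neighbors, of which at most $\eps n/2$ are too heavy. Put the vertices $z_e$ in $Z$ and the edges of $F$ in $\Phi$, at a cost of $O(C\gamma)$. For each $e\in F$ for which $(x_e,y_e)$ is not already an edge, replace
\[
(u_e,y_e)\qquad\text{by}\qquad(u_e,z_e),\ (x_e,y_e).
\]
This preserves the out-degree of $u_e$ and the in-degree of $y_e$. Then add all missing edges from $W\setminus X$ to $X$, where $X=\{x_e:e\in F\}$.

In both cases, we finish by giving a loop to every vertex without out-edges. Such a vertex already lies in $Z\cap\Vlow$. The resulting graph $G^+$ is valid, and~\eqref{eq:survive} applies to it. The total cost is at most $1/10+O(C\gamma)<1/3$.

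\paragraph{The PageRank in $G^+$.}
In Case 1, each $w\in W$ has out-degree at most $\ell$, so $\pi_{G^+}(w,t)\ge(1-\alpha)r/(2\ell)$.

In Case 2, each $x_e$ has out-degree at most $\ell$, and each $w\in W\setminus X$ has out-degree at most $2\ell$. By~\eqref{eq:survive} and~\eqref{eq:Fgood},
\[
\pi_{G^+}(w,t)\ge\frac{1-\alpha}{2\ell}\sum_{e\in F}\frac{1-\alpha}{\ell}\,g_F(y_e)\ge\frac{\alpha^3(1-\alpha)^2r}{16\ell}.
\]
In either case, at least $k-\ell\ge k/2$ vertices $w$ satisfy this last bound. Therefore
\[
\pi_{G^+}(t)\ge\frac k{2n}\cdot\frac{\alpha^3(1-\alpha)^2r}{16\ell}\ge\frac{2c^2r}{T^*}\ge2c^2\pi_G(t).
\]
This contradicts Lemma~\ref{lem:indist} and proves Theorem~\ref{thm:lower}.\qed

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For $\lambda\in(0,1)$, $\Capped(t,\lambda)$ returns a value in $(1\pm\lambda)\pi(t)$ with probability at least $9/10$. In expectation, it makes $O(T^*/\lambda^2)$ queries and takes $O(T^*(\lambda^{-2}+\log\log n))$ time.
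\end{theorem}

Taking $\lambda=1-1/c$ gives Theorem~\ref{thm:main}(a). Together with Theorem~\ref{thm:lower} and $T^*\le n/\alpha$, it also gives the ratio in Theorem~\ref{thm:main}(b).

\subsection{Review of the \push Operation}

Each vertex has a \emph{reserve} $p(v)$ and a \emph{residue} $\rho(v)$. All are initially zero, except that $\rho(t)=1$. The operation $\push(v)$ takes $a=\rho(v)$, sets $\rho(v)=0$, and adds $\alpha a$ to $p(v)$. It then adds $(1-\alpha)a/\dout(u)$ to $\rho(u)$ for each $u\in\Nin(v)$. Every sequence of pushes maintains the invariant~\cite{ABC08}
\begin{equation}\label{eq:inv}
f(s)=p(s)+\sum_v\pi(s,v)\rho(v)\quad\text{for all }s,
\qquad\text{and hence}\qquad
\pi(t)=\frac{p(V)}n+\sum_v\pi(v)\rho(v).
\end{equation}
In particular, $f(v)\ge\alpha\rho(v)$ at all times.

\subsection{Our Algorithm}

Set
\[
\Xi=2\ln(2n/\alpha)+2,\qquad
K=\Bigl\lceil\frac2\alpha\log\frac{8\Xi}{\alpha^2\lambda}\Bigr\rceil,\qquad
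M=\Bigl\lceil\frac{6400}{\alpha\lambda^2}\Bigr\rceil.
\]
A vertex is \emph{active} until it has been pushed $K$ times, and \emph{frozen} afterwards. It is \emph{ready} if it is active and its residue is at least $1/n$. The procedure $\Est(k)$ samples $k$ fresh independent discounted walks from uniformly random vertices. If they stop at $v_1,\dots,v_k$, it returns
\[
\frac{p(V)}n+\frac1k\sum_{j:\ v_j\text{ active}}\rho(v_j).
\]
Algorithm~\ref{alg:capped} takes its doubling budget and its non-increasing threshold from~\cite{TW25}. Only the first push of a vertex is charged to the budget. Ties are broken deterministically.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Capped(t,\lambda)$}\label{alg:capped}
initialize $p$ and $\rho$;\quad $\theta\gets1$;\quad $\mathit{vol}\gets0$\;
\For{$i=1,2,\dots$}{
  \While{\textup{some vertex is ready}}{
    $v\gets$ a ready vertex maximizing $\lfloor\log\rho(v)\rfloor$\;
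    $\theta\gets\min\{\theta,\,2^{\lfloor\log\rho(v)\rfloor}\}$\;
    \If{\textup{$v$ has never been pushed}}{
      \lIf{$\mathit{vol}+1+\din(v)>2^i$}{leave the while loop}
      read and store $\Nin(v)$ and the out-degrees of its members\;
      $\mathit{vol}\gets\mathit{vol}+1+\din(v)$\;
    }
    $\push(v)$, using the stored data\;
  }
  \lIf{\textup{no vertex is ready}}{$\theta\gets\min\{\theta,1/n\}$}
  \lIf{$\Est(2^i)\ge\theta/2^i$}{\Return $\Est(M2^i)$}
}
\end{algorithm}

We keep the data of the touched vertices in a hash table, and we keep a running total $p(V)$. Ready vertices lie in $\log n+O(1)$ buckets according to $\lfloor\log\rho(v)\rfloor$, with a bit mask marking the nonempty buckets. Each residue update and each selection of $v$ thus takes constant expected time.

\subsection{Analysis}

\subsubsection{Residues}

A \emph{phase} is a maximal period in which $\theta$ does not change. When a phase begins, all active residues are below $2\theta$. Every push in the phase is applied to a residue of at least $\theta$.

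\begin{lemma}\label{lem:residue}
At all times, every active vertex has $\rho(v)\le2\theta/\alpha$, and every frozen vertex has $\rho(v)\le\lambda f(v)/(2\Xi)$.
\end{lemma}

\begin{proof}
Fix a phase with threshold $\theta$, and any later moment, possibly in a later phase. Let $x(u)$ be the total residue pushed from $u$ since the phase began. If $u$ was frozen when it began, then $x(u)=0$. Otherwise,
\[
x(u)+\rho(u)\le2\theta+\frac{1-\alpha}{\dout(u)}\sum_{v\in\Nout(u)}x(v)\le2\theta+(1-\alpha)\max_vx(v).
\]
Hence $\max_vx(v)\le2\theta/\alpha$, and
\begin{equation}\label{eq:future}
x(u)+\rho(u)\le2\theta/\alpha\qquad\text{for every $u$ that was active when the phase began.}
\end{equation}
This proves the first claim. It also shows that a vertex is pushed at most $2/\alpha$ times per phase.

The $K$ pushes of a frozen vertex $v$ therefore span at least $\alpha K/2$ phases, whose thresholds are distinct powers of two. The first of these thresholds is at most $f(v)/\alpha$, because $f(v)\ge\alpha\rho(v)$. So the last is at most $2^{1-\alpha K/2}f(v)/\alpha$. Applying~\eqref{eq:future} to the last of these phases gives
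\[
\rho(v)\le4\alpha^{-2}2^{-\alpha K/2}f(v)\le\lambda f(v)/(2\Xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:estimator}
The mean of $\Est(k)$ lies in $[(1-\lambda/2)\pi(t),\,\pi(t)]$, and its variance is at most $2\theta\pi(t)/(\alpha k)$.
\end{lemma}

\begin{proof}
Each walk contributes a value in $[0,2\theta/\alpha]$ whose mean is at most $\pi(t)$, by~\eqref{eq:inv}. This gives the variance bound. Also by~\eqref{eq:inv}, the mean of $\Est(k)$ falls short of $\pi(t)$ by exactly $\sum_{v\text{ frozen}}\pi(v)\rho(v)$. By Lemma~\ref{lem:residue}, it suffices to prove that $\sum_v\pi(v)f(v)\le\Xi\,\pi(t)$.

Let $\mu_j$ be the probability that a non-stopping walk from a uniform vertex is at $t$ after $j$ steps. The sum in question is the probability that two discounted walks, run one after the other, end at $t$. Thus
\[
\sum_v\pi(v)f(v)=\sum_{j\ge0}\alpha^2(j+1)(1-\alpha)^j\mu_j,
\qquad\text{while}\qquad
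\pi(t)=\sum_{j\ge0}\alpha(1-\alpha)^j\mu_j.
\]
Let $j_0=\lceil(2/\alpha)\ln(2n/\alpha)\rceil$. The terms with $j<j_0$ contribute at most $\alpha j_0\pi(t)$. The remaining terms require one of the two walks to take at least $j_0/2$ steps, so they contribute at most $2(1-\alpha)^{j_0/2}\le\alpha/n\le\pi(t)$. Finally, $\alpha j_0+1\le\Xi$.
\end{proof}

The pushes do not depend on the sampled walks. So the value $\theta_i$ of the threshold at the end of round $i$, should that round be reached, is deterministic. Put $\tau_i=\theta_i/2^i$, and note that $\tau_{i+1}\le\tau_i/2$.

\begin{lemma}\label{lem:progress}
If $2^i\ge T^*$, then $\theta_i\le T^*\pi(t)/\alpha$.
\end{lemma}

\begin{proof}
If no vertex is ready at the end of round $i$, then $\theta_i\le1/n\le\pi(t)/\alpha$. Otherwise, some vertex $v$ exceeded the budget. This vertex and all previously pushed vertices have had a residue of at least $\theta_i$, so they lie in $V_{\alpha\theta_i}$. Hence $T_{\alpha\theta_i}>2^i\ge T^*$, and~\eqref{eq:Tstar} forces $\alpha\theta_i/\pi(t)\le T^*$.
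\end{proof}

\subsubsection{Proving Theorem~\ref{thm:upper}}

\paragraph{Goodness.}
By Markov's inequality, the test in round $i$ succeeds with probability at most $\pi(t)/\tau_i$. Summing a geometric series, the probability of stopping in a round with $\tau_i\ge40\pi(t)$ is at most $1/20$. In any other round, the returned estimate uses fresh walks and has variance at most $80\pi(t)^2/(\alpha M)$. By Chebyshev's inequality, it is more than $\lambda\pi(t)/2$ from its mean with probability at most $1/20$. Its bias is at most $\lambda\pi(t)/2$ by Lemma~\ref{lem:estimator}.

\paragraph{Efficiency.}
Suppose that $2^i\ge128T^*/\alpha^2$. Lemma~\ref{lem:progress} gives $\tau_i\le\alpha\pi(t)/128$. The test value has mean at least $\pi(t)/2$ and variance at most $\pi(t)^2/64$. So the test fails with probability at most $1/4$, independently of the earlier rounds. The last round $I$ therefore satisfies $\E[2^I]=O(T^*)$.

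Up to round $i$, the pushes use $O(2^i)$ queries and $O(K2^i)$ time. A walk has constant expected cost, and whether it is sampled is decided before it is drawn. In expectation we thus make $O(MT^*)$ queries and take $O((K+M)T^*)$ time. Since $K=O(\log\log n+\log(1/\lambda))$, the theorem follows.\qed

\section{Instance-Smart Algorithms That No Algorithm Can Match}\label{sec:smart}

This section proves Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:edges}. Our competitors certify their answer by sampling degrees, as does the algorithm for nearly complete graphs in~\cite{TW25}. The difference is that our certificate also involves a small set of vertices that is hard to find. Fix the constants
\[
\Lambda=1+\frac{1780}{\alpha^3(c-1)},\qquad\kappa=\Bigl\lfloor\frac{36c^3\Lambda}{(1-\alpha)^3}\Bigr\rfloor+1.
\]

\subsection{The Instances}

Let $N$ be an even integer with $8\kappa\le N\le n/8$, and let $0\le s,b\le N$ be integers. Put $d=\lceil\Lambda n/N\rceil$, so that $d\le2\Lambda n/N\le n/4$. Take two vertices $t,y$ and disjoint sets $U,U',H,Y$ of further vertices, of sizes $N,N,b,s$. Split $U$ into halves $U_0$ and $U_1$. The remaining vertices form the \emph{background}, which has at least $n/3$ members. The \emph{template} has the following edges, including any loops that arise:
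\begin{itemize}
\item every vertex except $y$ points to all of $H$;
\item every vertex outside $Y\cup\{y\}$ points to all of $U$;
\item every vertex of $Y$ points to all of $U'$;
\item every vertex of $U_1$ points to $y$;
\item $y$ points to $t$ and to $d-1$ background vertices.
\end{itemize}
For a set $X\subseteq U$ of size $\kappa$, let $G_X$ be the template with all non-loop edges from $X$ to $H\cup U$ deleted. In $G_X$, the vertices of $H$ have in-degree $n-\kappa-1$, and those of $U\setminus X$ have in-degree $n-s-\kappa-1$. The vertices of $X$ have in-degree $n-s-\kappa$. All other in-degrees, and all out-degrees, are at most $n/2$.

Suppose that $X\subseteq U_1$. Its vertices then have out-degree at most $3$, a bound that leaves room for one more edge in Section~\ref{sec:unlabeled}. The walks that go from the background to $X$, then to $y$, and then to $t$ give
\begin{equation}\label{eq:large}
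\pi_{G_X}(t)\ge\frac13\cdot\frac\kappa{2N}\cdot\frac13\cdot\frac1d\cdot\alpha(1-\alpha)^3\ge\frac{\alpha(1-\alpha)^3\kappa}{36\Lambda n}>\frac{c^3\alpha}n.
\end{equation}
We next show that if $X\subseteq U_0$, then $\pi_{G_X}(t)\le c\alpha/n$, and this bound is cheap to verify.

\subsection{The Instance-Smart Algorithm}

\begin{lemma}\label{lem:certificate}
In an arbitrary graph on $V$, let $X$ be a vertex set, and let $L$ be the set of vertices outside $X$ with out-degree below $N/4$. Suppose that $|L|\le11(b+1)$, that at most one vertex of $L$ has out-degree below $(b+1)/8$, and that no edge goes from $X$ to $L$. Then every vertex $v$ with no in-neighbor in $X$ has $\pi(v)\le890/(\alpha^2N)$.
\end{lemma}

\begin{proof}
Let $S$ be a set with no in-neighbor in $X$. The vertices outside $X\cup L$ have total PageRank at most $1$, so summing~\eqref{eq:rec} over $S$ gives
\[
\pi(S)\le\frac{5|S|}N+(1-\alpha)\sum_{u\in L}\pi(u)\min\Bigl\{1,\frac{|S|}{\dout(u)}\Bigr\}.
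\]
Taking $S=L$ yields $\pi(L)\le55(b+1)/(\alpha N)$. Now let $S$ consist of $v$ and the vertex of $L$ with out-degree below $(b+1)/8$, if there is one. Then
\[
\pi(S)\le\frac{10}N+\frac{16\,\pi(L)}{b+1}+(1-\alpha)\pi(S),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:smart}
If $X\subseteq U_0$, then $\pi_{G_X}(t)\le c\alpha/n$ and $\OPT(G_X,t)=O(1+s/(b+1))$.
\end{lemma}

\begin{proof}
The algorithm knows $t,y,U,H,Y$ and $X$. On an input with target $t$, it runs the following tests, skipping those that would sample from an empty set.
\begin{enumerate}[label=(\roman*)]
\item Check that $y$ is the only in-neighbor of $t$, that $\dout(y)=d$, and that the only out-edge of each $x\in X$ is a loop.
\item Sample $8$ vertices of $H$, and check that they have in-degree $n-\kappa-1$.
\item Sample $8$ vertices of $U\setminus X$, and check that they have in-degree $n-s-\kappa-1$.
\item Sample $\lceil3s/(b+1)\rceil$ pairs $(v,i)\in Y\times\{1,\dots,N+b\}$. Check that $\dout(v)=N+b$ and that the $i$-th out-neighbor of $v$ is not in $U$.
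\end{enumerate}
If all checks pass, it outputs $\alpha/n$. Otherwise, and for every other target, it runs \Capped. The graph $G_X$ always passes, using $O(1+s/(b+1))$ queries. It remains to show that the algorithm is good.

For an arbitrary input, let $H^*\subseteq H$ and $U^*\subseteq U\setminus X$ be the sets of vertices that would pass (ii) and (iii). Call the input \emph{conforming} if (i) holds, $|H^*|\ge b/2$, $|U^*|\ge N/2$, and at most $(b+1)(N+b)$ pairs would fail (iv). A non-conforming input passes all tests with probability at most $1/10$. We show that a conforming input satisfies the hypotheses of Lemma~\ref{lem:certificate}. By (i), no edge leaves $X$.

Suppose that $b\ge1$. Each vertex of $H^*$ has exactly one non-in-neighbor outside $X$, so there are exactly $|H^*|$ non-edges from $V\setminus X$ to $H^*$. A vertex with out-degree below $(b+1)/8\le|H^*|/2$ accounts for more than half of them. So there is at most one such vertex outside $X$. If $b=0$, there is none.

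Similarly, there are exactly $(s+1)|U^*|$ non-edges from $V\setminus X$ to $U^*$. The number of edges from $Y$ to $U$ is at most the number of pairs failing (iv), and hence at most $2N(b+1)\le4(b+1)|U^*|$. Thus all but at most $(1+4(b+1))|U^*|$ of these non-edges start in $Y$. Each vertex of $L$ accounts for more than $|U^*|/2$ of them, so $|L\setminus Y|\le10(b+1)$. Each vertex of $L\cap Y$ lies in $N+b$ failing pairs, so $|L\cap Y|\le b+1$.

Lemma~\ref{lem:certificate} now applies to $y$. On every conforming input, including $G_X$,
\begin{equation}\label{eq:small}
\frac\alpha n\le\pi(t)\le\frac\alpha n+\frac{\pi(y)}d\le\frac\alpha n+\frac{890}{\alpha^2\Lambda n}\le\frac\alpha n+\frac{(c-1)\alpha}{2n}.
\end{equation}
So the output $\alpha/n$ is correct on conforming inputs, and the error probability on any input is at most $1/10+1/10$.
\end{proof}

\subsection{The Set $X$ Is Hard to Find}

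\begin{lemma}\label{lem:hidden}
For every good algorithm $A$, there are $X\subseteq U_0$ and an ordering of the lists of $G_X$ on which $A$ makes more than $Q=N/(1600\kappa)$ queries in expectation.
\end{lemma}

\begin{proof}
Order the lists of the template so that the in-list of every vertex in $H\cup U$ ends with $\kappa$ background vertices. Define an oracle $\mathcal O$ that answers as the template does, except that it treats these in-lists as being shorter by their last $\kappa$ entries. This oracle need not describe a graph.

In $G_X$, order the in-list of each $v\in(H\cup U)\setminus X$ by moving its last $\kappa$ entries into the positions vacated by $X$. Keep the order of all other lists of vertices outside $X$. Then $G_X$ and $\mathcal O$ agree on a query unless one of its arguments, or the answer of $\mathcal O$, lies in $X$.

Suppose that the lemma fails. Choose $\kappa$-sets $X_0\subseteq U_0$ and $X_1\subseteq U_1$ uniformly at random. Run $A$ with the same seed on $G_{X_0}$, on $G_{X_1}$ and on $\mathcal O$, cutting off the last run after $20Q$ queries. That run is independent of $X_0$ and $X_1$, and it visits at most $40Q$ vertices. So it visits $X_0\cup X_1$ with probability at most $40Q\cdot2\kappa/N=1/20$. By Markov's inequality, the run on $G_{X_0}$ exceeds $20Q$ queries with probability at most $1/20$.

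Hence the outputs on $G_{X_0}$ and $G_{X_1}$ agree with probability at least $9/10$. Both are correct with probability at least $1/3$. This is a contradiction, since the two PageRanks are separated by~\eqref{eq:large} and~\eqref{eq:small}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:edges}}

By Lemmas~\ref{lem:smart} and~\ref{lem:hidden}, the ratio of every good algorithm on the graphs $G_X$ is
\begin{equation}\label{eq:ratio}
\Omega\Bigl(\frac N{1+s/(b+1)}\Bigr).
\end{equation}
If a choice below gives $N<8\kappa$, then the claimed bound is a constant, and it holds because every ratio is at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
If $\eps\le1/10$, take $N=2\lfloor n/16\rfloor$, $s=\lceil\eps n\rceil$ and $b=\min\{h,N\}$. Only vertices of $H$ can have a degree above $(1-\eps)n$, so $G_X\in\cG(h,\eps)$. The bound~\eqref{eq:ratio} is $\Omega(\min\{n,(h+1)/\eps\})$.

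If $1/10<\eps\le1/2$, take $s=b=0$, and let $N$ be the largest even integer not exceeding $\min\{h,n/8\}$. Only vertices of $U$ have a degree above $n/2$, so again $G_X\in\cG(h,\eps)$. The bound~\eqref{eq:ratio} is $\Omega(\min\{n,h\})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
A graph with at most $m$ edges has at most $4m/n$ vertices with in- or out-degree above $n/2$. So the upper bound follows from Theorem~\ref{thm:main}(b). For the lower bound, take $s=b=0$, and let $N$ be the largest even integer not exceeding $m/(8n)$. Then $G_X$ has at most $n(N+1)\le m$ edges, and~\eqref{eq:ratio} is $\Omega(m/n)$.
\end{proof}

\subsection{Competitors That Do Not Know the Labels}\label{sec:unlabeled}

We can let the competitor find $X$ by following degrees. Encoding addresses in degrees is a known device; see~\cite{HHRTT25} and its discussion in~\cite{BJTWY26a}.

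\begin{theorem}\label{thm:unlabeled}
For every good algorithm $A$, there are an input $(G,t)$ and a good algorithm $B$ with the following properties. The algorithm $A$ makes $\Omega(n)$ expected queries on $(G,t)$. The algorithm $B$ makes $O(\log n)$ queries on every input obtained from $(G,t)$ by relabeling the vertices and reordering the lists.
\end{theorem}

\begin{proof}
Take $s=b=0$, and let $N$ be the largest power of two not exceeding $n/8$. Then $d=O(1)$. Before choosing the background, set aside $2N-1$ vertices, which point to $U$ as before. At least $n/3$ vertices still remain for the background. Add the following edges to the template:
\begin{itemize}
\item a complete binary tree on the vertices set aside, directed toward its root $o$;
\item the edge $(o,t)$, and a loop at each right child;
\item a perfect matching directed from $U$ to the leaves.
\end{itemize}
Define $G_X$ as before. Left children have out-degree $N+1$, and right children have out-degree $N+2$. The bound~\eqref{eq:large} still holds.

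For $X\subseteq U_0$, the algorithm $B$ knows only the $\kappa$ left/right sequences that lead from $o$ to the leaves matched with $X$. It checks that $t$ has exactly two in-neighbors, with out-degrees $d$ and $N+1$, and calls them $y$ and $o$. It then follows the $\kappa$ sequences backward along the tree. Each in-list on the way has at most three entries, and out-degrees distinguish the two children. This locates a set $X$ in $O(\log n)$ queries. At any unexpected answer, $B$ switches to \Capped.

Next, $B$ checks that $|X|=\kappa$ and $y,o\notin X$. It checks that each $x\in X$ has exactly two out-neighbors: itself, and a vertex outside $\{y,o\}$ with out-degree above $N$. Finally, it samples $8$ out-neighbors of $o$. Each must either lie in $X\cup\{t\}$, or have in-degree $n-\kappa-1$ and no in-neighbor in $X$. If all checks pass, $B$ outputs $\alpha/n$. Every isomorphic copy of $G_X$ passes.

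On an arbitrary input that passes the deterministic checks, let $U^*$ be the set of vertices with in-degree $n-\kappa-1$ and no in-neighbor in $X$. If $|U^*|<N/2$, then at least a third of the out-neighbors of $o$ fail, so the last test passes with probability below $1/10$. Otherwise, there are exactly $|U^*|$ non-edges from $V\setminus X$ to $U^*$, and so at most one vertex outside $X$ has out-degree below $N/4$. Lemma~\ref{lem:certificate} with $b=0$ then bounds both $\pi(y)$ and $\pi(o)$. As in~\eqref{eq:small},
\[
\pi(t)\le\frac\alpha n+\frac{(c-1)\alpha}{2n}+\frac{890}{\alpha^2N^2}\le\frac{c\alpha}n.
\]
Thus $B$ is good, and the PageRanks for $X\subseteq U_0$ and $X\subseteq U_1$ are still separated. The proof of Lemma~\ref{lem:hidden} now applies unchanged and supplies $G=G_X$.
\end{proof}

\section{Extension to Multigraphs}\label{sec:multi}

Now let the valid inputs be all directed multigraphs, accessed by standard queries. Parallel edges are listed separately, and degrees count multiplicities. In this setting, the bounds of~\cite{TW25} give a ratio of $O(\log^{3/2}n)$.

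\begin{theorem}\label{thm:multi}
For every multigraph $G$ and every target $t$, we have $\OPT(G,t)=\Theta(T^*)$. \Capped makes $O(T^*)$ queries and takes $O(T^*\log\log n)$ time in expectation.
\end{theorem}

\begin{proof}
Section~\ref{sec:upper} applies unchanged, with sums over neighbors taken with multiplicity.

For the lower bound, treat parallel edges as distinct. The weight of an edge is the expected number of neighbor queries that return it. In the definition of cost, require every deleted edge to lie in $\Phi$ or to have an end in $Z$. Lemmas~\ref{lem:cut} and~\ref{lem:indist} then hold with the same proofs.

Follow Section~\ref{sec:Gplus} with $h=0$, $\eps=1$ and $H=\emptyset$. The degree hypothesis was used there only to construct $G^-$ and to choose the vertices $z_e$. We replace these two steps as follows. Since $|R|\ge n/2$, the $k+1$ lightest vertices of $R$ have total weight at most $4(k+1)q/n=O(C\gamma)$. Put them in $Z$, call one of them $z_0$, and let $W$ consist of the others. Replace each edge $(w,v)$ with $w\in W$ by a new edge $(z_0,v)$. This preserves all in-degrees and leaves $W$ without out-edges. In Case 2, take $z_e=z_0$, which is allowed because parallel edges are valid. The rest of the argument gives $q=\Omega(T^*)$.
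\end{proof}

\end{document}
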